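\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\thetak}{\theta^{\kappa}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf The optimal rate of enhanced dissipation}\\[1.5em]
{\bf Abstract:} We study how fast a diffusing passive scalar can decay when the velocity gradient is bounded in $L^1_tL^p_x$ for some $p>1$. We prove a doubly exponential lower bound for all diffusivities outside a very thin set, which is empty if $p=\infty$. We then construct one smooth flow that attains this bound for all initial data and all diffusivities at once. This determines the optimal relation between the rate and the prefactor in estimates on enhanced dissipation.
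\end{flushleft}

\section{Introduction}

Stirring speeds up diffusion. An incompressible flow draws a dissolved substance into thin filaments, and these are erased much sooner than the original pattern would have been. The present paper asks how much can be gained in this way for a given amount of stirring.

The model is the advection-diffusion equation
\begin{equation}\label{1}
\partial_t\thetak+u\cdot\nabla\thetak=\kappa\Delta\thetak
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, $d\ge2$, with a divergence-free velocity $u$ and a mean-zero initial datum $\theta_0$. All $L^q$ norms of $\thetak$ are nonincreasing, and without stirring they decay at a rate of order $\kappa$. One speaks of \emph{enhanced dissipation} if
\begin{equation}\label{2}
\|\thetak(t)\|_{L^q}\le\Lambda e^{-Dt}\|\theta_0\|_{L^q}\quad\text{for all }t\ge0
\end{equation}
with a rate $D\gg\kappa$. The prefactor $\Lambda$ may depend on $\kappa$, and there is no loss in assuming $\Lambda\ge2$. The amount of stirring is limited by the budget\footnote{We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The constants $c,C>0$ may depend on $d$, $p$, $\alpha$ and the constants in the hypotheses, but never on $\kappa$, $t$, $D$ or $\Lambda$. By $\kappa\ll1$ we mean that $\kappa$ is smaller than such a constant.}
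\begin{equation}\label{3}
B(t):=\int_0^t\|\nabla u\|_{L^p}\,\dd s\lesssim1+t^\alpha,
\end{equation}
where $p\in(1,\infty]$ and $\alpha\in[0,1]$.

Seis \cite{Seis} proved that, for regular data and $\frac1p+\frac1q\le1$, the estimates \eqref{2} and \eqref{3} imply
\begin{equation}\label{4}
D\lesssim\Lambda^{1/\alpha}\log^{-1/\alpha}\tfrac1\kappa\quad\text{if }\alpha>0,\qquad D\lesssim e^{C\Lambda}\kappa\quad\text{if }\alpha=0;
\end{equation}
see also \cite{BN,MS}. For $\alpha=1$ and $\Lambda\sim1$ this is optimal \cite{BBPS,ELM}. Random flows achieve $D\sim1$ with $\Lambda$ a power of $1/\kappa$ \cite{BBPS,CIS}. The correct dependence on $\Lambda$ was left open in \cite{Seis}, as was the problem of bounding the norm of the solution from below.

For Lipschitz or bounded velocities, a doubly exponential lower bound goes back to Poon \cite{Poon} and Miles and Doering \cite{MD}; see \cite{KX} for recent extensions. Exponential lower bounds hold for certain special flows \cite{AX,HPRY}. Doubly exponential decay does occur in a discrete model, in which the heat flow alternates with Arnold's cat map \cite{TC,FI}. That map is not isotopic to the identity, however, and the discontinuous shears that generate it (cf.~\cite{EZ}) violate \eqref{3}. For the equation \eqref{1} itself, Rowan \cite{Rowan} obtained doubly exponential decay with a merely bounded velocity on $\T^2$, and decay like $e^{-ct^2}$ with a Lipschitz velocity on $\T^3$. Each of his examples concerns one particular solution at one diffusivity.

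We now state our results, beginning with the limitations on the decay.

\begin{theorem}\label{T1}
Let $u$ satisfy \eqref{3}, let $q\in[1,\infty]$ and $\kappa\ll1$, and suppose that $\|\theta_0\|_{L^1}\sim\|\theta_0\|_{L^q}\sim1$ and $\|\nabla\theta_0\|_{L^1}\lesssim1$.

\emph{(a)} If \eqref{2} holds, then
\begin{equation}\label{5}
D\lesssim\log\Lambda\,\log^{-1/\alpha}\tfrac1\kappa\quad\text{if }\alpha>0,\qquad D\lesssim\kappa\log\Lambda\quad\text{if }\alpha=0.
\end{equation}

\emph{(b)} Let $\alpha>0$. There is a set $E\subset(0,1]$, depending on $u$ and $\theta_0$, which is empty if $p=\infty$ and satisfies $|E\cap(0,r)|\le2e^{-1/r}$ for all $r\le1$, such that for $\kappa\notin E$
\begin{equation}\label{6}
\|\thetak(t)\|_{L^1}\ge c\exp\left(-\kappa e^{C(1+t^\alpha)}\right)\quad\text{for all }t\ge0.
\end{equation}
For these $\kappa$, the estimate \eqref{2} implies
\begin{equation}\label{7}
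D\lesssim\log\Lambda\,\log^{-1/\alpha}\left(\frac{\log\Lambda}\kappa\right).
\end{equation}
\end{theorem}

Our main result is that \eqref{6} and \eqref{7} cannot be improved.

\begin{theorem}\label{T2}
For every $\alpha\in(0,1]$ there is a smooth divergence-free velocity field $u$ with $\int_0^t\|\nabla u\|_{L^\infty}\,\dd s\le t^\alpha$ such that
\begin{equation}\label{8}
\|\thetak(t)\|_{L^q}\le C\exp\left(-c\kappa e^{ct^\alpha}\right)\|\theta_0\|_{L^q}
\end{equation}
for all $t\ge0$, all $\kappa\in(0,1]$, all $q\in[1,\infty]$ and all mean-zero $\theta_0\in L^q$. In particular, for $\kappa\ll1$ and every $\Lambda\ge2$, the estimate \eqref{2} holds with
\begin{equation}\label{9}
D\sim\log\Lambda\,\log^{-1/\alpha}\left(\frac{\log\Lambda}\kappa\right).
\end{equation}
\end{theorem}

Thus \eqref{9} is the optimal rate for every $p\in(1,\infty]$, $q\in[1,\infty]$, $\alpha\in(0,1]$ and $\Lambda\ge2$, and a single flow realizes it for all data. The set $E$ plays no role as long as $\log\Lambda$ is bounded by a fixed power of $1/\kappa$, because \eqref{5} and \eqref{7} then agree. It also plays no role if \eqref{2} is assumed for all diffusivities in $[\kappa,2\kappa]$.

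Equivalently, the smallest prefactor compatible with a rate $D\ge1$ is given by
\[
\log\Lambda\sim D\log^{1/\alpha}(D/\kappa).
\]
For $D\sim1$, the bound \eqref{4} only gives $\Lambda\gtrsim\log\frac1\kappa$, and it is asked in \cite{Seis} whether this is optimal and how the true prefactor depends on $\alpha$. We see that it is a power of $1/\kappa$ if $\alpha=1$, and larger than any power if $\alpha<1$. Moreover, the budget \eqref{3} with $\alpha>0$ imposes no bound on $D$ alone at any diffusivity, although Batchelor's scaling suggests $D\lesssim1$. If $\alpha=0$, on the contrary, the rate is of order $\kappa$ for most diffusivities, whatever the prefactor; see the remark after the proof of Theorem \ref{T1}.

The flow in Theorem \ref{T2} rests for long periods and then spends what it has saved. For finite $p$, saving is unnecessary.

\begin{theorem}\label{T3}
For every $p<\infty$ and $\alpha\in(0,1]$ there is a smooth divergence-free $u$ that satisfies \eqref{8} in the same generality, and for which
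\[
\int_s^t\|\nabla u\|_{L^p}\,\dd t'\lesssim1+t^\alpha-s^\alpha\quad\text{for all }0\le s\le t.
\]
\end{theorem}

Two limitations should be noted. Both flows act in short bursts, so we make no claim of optimality under the stronger constraint $\sup_t\|\nabla u\|_{L^p}\le1$, the setting of the questions raised in \cite{Rowan}. Also, we do not decide here whether the set $E$ is needed for finite $p$.

Part (a) of Theorem \ref{T1} is a simple consequence of the stability estimates in \cite{Seis}, and for bounded data it could also be extracted from \cite{MS}. For $p=\infty$, part (b) follows from Poon's argument. For finite $p$, we use that the solution is holomorphic in $\kappa$, and we transfer information from a much smaller diffusivity by the two-constants theorem. Such a use of subharmonicity in a parameter is modeled on Herman \cite{Herman}.

Theorem \ref{T2} rests on the observation that a zigzag shear with $K$ teeth and amplitude of order one is \emph{exactly} the time-one map of a flow with $\int\|\nabla u\|_{L^\infty}\,\dd t\lesssim\log K$. Its obvious generator has a gradient of size $K$. To prove this, we cut the shear into local pieces \cite{Banyaga} and conjugate each piece by a power of a pseudo-Anosov map. Shortening by conjugation is a standard device in the study of distortion in transformation groups \cite{CF}. Zigzag shears are also used in \cite{ELM}. For Theorem \ref{T3}, we show that the cat map is a limit of flows of bounded cost in $L^1_tW^{1,p}_x$. The pinching used there is inspired by \cite{ACM}.

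The proofs occupy the rest of the paper.

\section{Proofs}

Solutions are understood in the sense of DiPerna and Lions \cite{DL}. They are the limits in $L^1$, at each time, of the solutions with mollified $u$ and $\theta_0$. We write $S_{s,t}$ for the solution operator, which is a contraction on every $L^q$. On mean-zero functions, Nash's estimates \cite{Nash} hold uniformly in $u$:
\begin{equation}\label{10}
\|S_{s,t}\|_{L^1\to L^2}+\|S_{s,t}\|_{L^2\to L^\infty}\lesssim(\kappa(t-s))^{-d/4}.
\end{equation}

The first two lemmas are stated under the hypotheses of Theorem \ref{T1}.

\begin{lemma}\label{L1}
There are constants $c_0,C_0>0$ such that $\|\thetak(T)\|_{L^1}\ge c_0$ whenever $\kappa T\le e^{-C_0(1+B(T))}$.
\end{lemma}

\begin{proof}
Let $\mathcal D_\delta(\theta)$ be the minimal cost of transporting $\theta^+$ to $\theta^-$ for the cost function $\log(1+|x-y|/\delta)$. Clearly $\mathcal D_\delta(\theta)\lesssim\|\theta\|_{L^1}\log\frac1\delta$ for $\delta\le\frac12$. Lemmas 1 and 2 of \cite{Seis} state that
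\begin{gather*}
\Big|\frac{\dd}{\dd t}\mathcal D_\delta(\thetak)\Big|\lesssim\|\nabla u\|_{L^p}\|\thetak\|_{L^{p'}}+\frac\kappa\delta\|\nabla\thetak\|_{L^1},\\
\mathcal D_\delta(\theta)\gtrsim\|\theta\|_{L^1}\log\Big(1+\frac{\|\theta\|_{L^1}}{C\delta\|\nabla\theta\|_{L^1}}\Big).
\end{gather*}
We apply these to the solution $\tilde\theta$ whose datum is the mollification of $\theta_0$ at a small scale $\varepsilon$. Then $\|\tilde\theta-\thetak\|_{L^1}\lesssim\varepsilon$ and $\|\tilde\theta\|_{L^\infty}\le C_\varepsilon$ at all times. For $\delta=\sqrt{\kappa T}$, the energy inequality gives $\frac\kappa\delta\int_0^T\|\nabla\tilde\theta\|_{L^1}\,\dd t\le C_\varepsilon$. Hence, for small $\delta$,
\[
\log\tfrac1\delta\le C_1\|\tilde\theta(T)\|_{L^1}\log\tfrac1\delta+C_\varepsilon(1+B(T)),
\]
where $C_1$ does not depend on $\varepsilon$. We fix $\varepsilon$ so that $\|\tilde\theta-\thetak\|_{L^1}\le1/(4C_1)$, and then $C_0$ so large that the last term is at most $\frac12\log\frac1\delta$. The claim follows with $c_0=1/(4C_1)$.
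\end{proof}

The next lemma carries this bound over to larger diffusivities.

\begin{lemma}\label{L2}
There are $\gamma=\gamma(d)\ge1$ and $C$ with the following property. If $\|\theta^{\kappa_0}(T)\|_{L^1}\ge c_0$, $\kappa_1\ge\kappa_0$ and $s\ge1$, then
\[
\|\thetak(T)\|_{L^1}>\exp\left(-Cs(\kappa_1/\kappa_0)^\gamma\right)
\]
for all $\kappa\in(\kappa_1,2\kappa_1]$ outside a set of measure at most $e^{-s}\kappa_1$. If $\|\theta_0\|_{L^2}\lesssim1$, one can take $\gamma=1$.
\end{lemma}

\begin{proof}
Let $r=d/(d-1)$, or $r=2$ in the last case. By Sobolev's inequality, $\|\theta_0\|_{L^r}\lesssim1$. Suppose first that $u$ and $\theta_0$ are smooth. Then \eqref{1} is solvable for all complex $\kappa$ with $\operatorname{Re}\kappa>0$, and the solution $\theta$ is holomorphic in $\kappa$. With $m=|\theta|^2+\varepsilon$, we have
\[
\frac1r\frac{\dd}{\dd t}\int m^{\frac r2}\,\dd x=-\operatorname{Re}\,\kappa\int m^{\frac r2-1}\Big(|\nabla\theta|^2+(r-2)\frac{\operatorname{Re}(\bar\theta\nabla\theta)\cdot\bar\theta\nabla\theta}{m}\Big)\dd x.
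\]
The second term in the bracket has modulus at most $(2-r)|\nabla\theta|^2$, so the bracket has argument at most $\arcsin(2-r)$ in modulus. Letting $\varepsilon\to0$, we see that the $L^r$ norm is nonincreasing if $\kappa$ lies in the sector
\[
\Omega=\{|\arg\kappa|<\pi/(2\gamma)\},\qquad\pi/(2\gamma)=\arccos(2-r).
\]
For general $u$ and $\theta_0$, we mollify and apply Vitali's theorem. It follows that, for a suitable constant $c\le1$,
\[
F(\kappa)=c\int\thetak(T)\operatorname{sign}\theta^{\kappa_0}(T)\,\dd x
\]
extends holomorphically to $\Omega$ with $|F|\le1$. Moreover, $F(\kappa_0)\gtrsim1$ and $|F(\kappa)|\le\|\thetak(T)\|_{L^1}$ for $\kappa>0$.

Suppose that $|F|\le e^{-A}$ on a compact set $J\subset(\kappa_1,2\kappa_1]$ with $|J|\ge e^{-s}\kappa_1$. Consider the Green potential
\[
P(\kappa)=\frac1{|J|}\int_J\log\left|\frac{\kappa^\gamma+a^\gamma}{\kappa^\gamma-a^\gamma}\right|\dd a.
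\]
It is continuous, harmonic in $\Omega\setminus J$, and vanishes on $\partial\Omega$ and at infinity. The integrand is at most $C+\log_+(\kappa_1/|\kappa-a|)$, so that $P\le C_1s$. By the maximum principle,
\[
\log|F|+\frac{A}{C_1s}P\le0\quad\text{in }\Omega\setminus J.
\]
Since $P(\kappa_0)\ge(\kappa_0/2\kappa_1)^\gamma$ and $F(\kappa_0)\gtrsim1$, this yields $A\lesssim s(\kappa_1/\kappa_0)^\gamma$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{3}, Lemma \ref{L1} applies with $T=c\log^{1/\alpha}\frac1\kappa$ if $\alpha>0$, and with $T=c/\kappa$ if $\alpha=0$. Together with \eqref{2} it gives $1\lesssim\Lambda e^{-DT}$, which is (a).

We turn to (b). Let $T_n=c_1n^{1/\alpha}$. If $c_1$ is small and $n_0$ is large, Lemma \ref{L1} shows that
\begin{equation}\label{11}
\|\thetak(T_n)\|_{L^1}\ge c_0\quad\text{for }n\ge n_0\text{ and }\kappa\le2^{-n}.
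\end{equation}
Given $t$, let $n\ge n_0$ be minimal with $T_n\ge t$, so that $n\lesssim1+t^\alpha$. If $\kappa\le2^{-n}$, then \eqref{6} follows from \eqref{11}. We may therefore assume that
\begin{equation}\label{12}
1/\kappa<2^n\le e^{C(1+t^\alpha)}.
\end{equation}

\emph{Case $p<\infty$.} We use Lemma \ref{L2} with $T=T_n$, $\kappa_0=2^{-n}$, $s=2^n$ and $\kappa_1=2^{-j}$, $1\le j\le n$. This gives a set $E_n\subset(2^{-n},1]$ with $|E_n|\le e^{-2^n}$, outside of which
\[
\|\thetak(t)\|_{L^1}\ge\|\thetak(T_n)\|_{L^1}\ge\exp\left(-C2^{(\gamma+1)n}\right).
\]
In view of \eqref{12}, this implies \eqref{6}. The set $E=\bigcup_{n\ge n_0}E_n$ satisfies
\[
|E\cap(0,r)|\le\sum_{2^n>1/r}e^{-2^n}\le2e^{-1/r}.
\]

\emph{Case $p=\infty$.} We may assume that $u$ and $\theta_0$ are smooth. Let $Q=\|\nabla\thetak\|_{L^2}^2/\|\thetak\|_{L^2}^2$. As in \cite{Poon,MD}, the energy identities and the inequality $\|\nabla\thetak\|_{L^2}^2\le\|\thetak\|_{L^2}\|\Delta\thetak\|_{L^2}$ yield
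\[
\frac{\dd}{\dd t}\log\|\thetak\|_{L^2}=-\kappa Q,\qquad\frac{\dd Q}{\dd t}\lesssim\|\nabla u\|_{L^\infty}Q.
\]
By Lemma \ref{L1}, $\|\thetak\|_{L^2}\gtrsim1$ on $[0,1]$. By \eqref{10} and the energy identity, there is thus a time in $[\frac12,1]$ at which $Q\lesssim\kappa^{-1-d/2}$. Integrating from that time and using \eqref{10} again, we find
\[
\|\thetak(t)\|_{L^1}\gtrsim\kappa^{d/4}\|\thetak(t+1)\|_{L^2}\gtrsim\kappa^{d/4}\exp\left(-C\kappa^{-d/2}(t+1)e^{CB(t+1)}\right).
\]
The powers of $\kappa$ are absorbed by \eqref{12}, and \eqref{6} follows.

Finally, for $t=c\log^{1/\alpha}(\kappa^{-1}\log\Lambda)$ with $c$ small, we have $\kappa e^{C(1+t^\alpha)}\lesssim\log\Lambda$. Comparing \eqref{2} with \eqref{6} gives $Dt\lesssim\log\Lambda$, which is \eqref{7}.
\end{proof}

We remark on the case $\alpha=0$ with $\|\theta_0\|_{L^2}\lesssim1$. Here Lemma \ref{L2} applies with $\gamma=1$ and $\kappa_0=c/T$ for every large $T$. If \eqref{2} holds for some $\kappa\in(\kappa_1,2\kappa_1]$, some $\Lambda$ and some $D\ge C's\kappa$, with $C'$ a large constant, then $\kappa$ is exceptional in that lemma for all large integers $T$. By Fatou's lemma, $D\lesssim s\kappa$ outside a fraction $e^{-s}$ of the interval, regardless of $\Lambda$.

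\medskip

We now prepare the constructions. For a homeomorphism $\Phi$ of the torus, we set
\[
\cost_p(\Phi)=\inf\int_0^1\|\nabla b\|_{L^p}\,\dd t,
\]
where $b$ ranges over the divergence-free fields in $L^\infty_tW^{1,\infty}_x$ with time-one map $\Phi$. The cost is subadditive under composition, invariant under inversion, and zero for translations. Since it is also insensitive to the speed of the motion, the action of diffusion during the motion can be made negligible.

\begin{lemma}\label{L3}
Let $U$ be a unitary operator on $L^2(\T^d)$ that is a strong limit of operators $g\mapsto g\circ\Phi^{-1}$ with $\cost_p(\Phi)\le M$. Let $\tau,\kappa_0,\varepsilon>0$. Then there is a smooth divergence-free $u$, compactly supported in time in $(0,2\tau)$, with $\int\|\nabla u\|_{L^p}\,\dd t\le M+1$ and
\[
\|S_{0,2\tau}-e^{\kappa\tau\Delta}Ue^{\kappa\tau\Delta}\|_{L^2\to L^2}\le\varepsilon\quad\text{for all }\kappa\in[\kappa_0,1].
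\]
\end{lemma}

\begin{proof}
The set $\mathcal K=\{e^{\kappa\tau\Delta}g:\|g\|_{L^2}\le1,\ \kappa\ge\kappa_0\}$ is precompact in $L^2$, so strong convergence of contractions is uniform on it. Mollifying a generating field, we find a smooth $b$, compactly supported in $(0,1)$ and with $\int\|\nabla b\|_{L^p}\,\dd t\le M+1$, whose time-one map $\Phi$ satisfies $\|g\circ\Phi^{-1}-Ug\|_{L^2}\le\varepsilon/2$ on $\mathcal K$.

Let $u(t)=\sigma^{-1}b((t-\tau)/\sigma)$. On $[\tau,\tau+\sigma]$, after rescaling time, \eqref{1} has velocity $b$ and diffusivity $\kappa\sigma$. Hence $S_{\tau,\tau+\sigma}g\to g\circ\Phi^{-1}$ as $\sigma\to0$, uniformly in $\kappa\le1$. This holds first for smooth $g$, by the energy estimate, and then uniformly on $\mathcal K$. Since also $\|e^{\kappa(\tau-\sigma)\Delta}-e^{\kappa\tau\Delta}\|\lesssim\sigma/\tau$, it suffices to take $\sigma$ small.
\end{proof}

In the next three lemmas we work on $\T^2$, with coordinates $(x,y)$. A stream function $H$ generates the flow of $\nabla^\perp H=(-\partial_yH,\partial_xH)$. If $G$ is a diffeomorphism that preserves area and orientation, then $H\circ G^{-1}$ generates the flow conjugated by $G$.

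Let $\omega(y)$ be a smooth positive function with $\omega\le2$ and $|\omega^{(k)}|\le C_k\omega^{1-k}$ for all $k$, and let $N\subset\T$ be finite, possibly empty. We call $H(t,x,y)$ \emph{adapted} to $(\omega,N)$ if it is $C^1$ in space, vanishes on the lines $y\in N$, is smooth up to the boundary in the strips between these lines, and satisfies there
\begin{equation}\label{13}
|\partial_x^j\partial_y^kH|\le C_{jk}\,\omega^{1-k}\quad\text{for all }j,k\ge0.
\end{equation}

\begin{lemma}\label{L4}
Let $\delta>0$ and let $H=H(y)$ be adapted. Then its time-one map is a composition of a bounded number of time-one maps of adapted stream functions, each supported in a square of side $\delta$. The number of factors and their constants in \eqref{13} depend only on $\delta$ and on the constants $C_k$, $C_{jk}$ of $\omega$ and $H$.
\end{lemma}

\begin{proof}
Multiplication by a fixed smooth function preserves adaptedness, and shears in the $x$-direction commute. We may thus assume that $H$ is supported in a $y$-interval of length $\delta/2$. Let $h_1(x),\dots,h_m(x)$ be a partition of unity by functions supported in intervals of length $\delta/2$. Let $\phi_i^t$ be the flow of $H_i=(h_1+\dots+h_i)H$, with $\phi_0^t$ the identity. These flows preserve each strip, and $(\phi_{i-1}^t)^{-1}\circ\phi_i^t$ is generated by
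\[
\tilde H_i=(h_iH)\circ\phi_{i-1}^t.
\]
The velocities are bounded. Hence there is a fixed integer $\ell$ such that, for $t\le1/\ell$, each $\tilde H_i$ is supported in a fixed square of side $\delta$. The map $\phi_m^{1/\ell}$ is the composition of the $m$ corresponding factors, and $\phi_m^1$ is its $\ell$-th power.

It remains to check that $\tilde H_i$ is adapted. Introduce the coordinate $\eta$ by $\dd\eta=\dd y/\omega$. Then \eqref{13} says that all derivatives in $(x,\eta)$ are $O(\omega)$. In these coordinates the velocity of $H_i$ is $(-\partial_yH_i,\partial_xH_i/\omega)$, which is bounded with all its derivatives in each strip. Thus $\phi=\phi_{i-1}^t$ has bounded displacement and bounded derivatives in $(x,\eta)$. As $\log\omega$ is Lipschitz in $\eta$, we have $\omega\circ\phi\sim\omega$, and \eqref{13} follows for $\tilde H_i$.

Finally, write $\phi=(X,Y)$. On a line $y\in N$ we have $\partial_x(h_iH)=0$ and $\partial_xY=0$. Conservation of area gives $\partial_yY=1/\partial_xX$ there, so that
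\[
\partial_y\tilde H_i=\frac{\partial_y(h_iH)\circ\phi}{\partial_xX}.
\]
This has the same value from both sides of the line, and $\tilde H_i$ is $C^1$.
\end{proof}

The following lemma is the key step. Let $V$ be the $2\pi$-periodic function with $V(y)=2|y|-\pi$ for $|y|\le\pi$.

\begin{lemma}\label{L5}
For integers $K\ge2$, the shear $\Sigma_K(x,y)=(x+V(Ky),y)$ satisfies $\cost_\infty(\Sigma_K)\lesssim\log K$.
\end{lemma}

\begin{proof}
\emph{Step 1. A uniformly stretching map.} By Kra's theorem (\cite{Kra}, see \cite[Chapter 14]{FM}), pushing a marked point of a once-punctured torus along a filling loop defines a pseudo-Anosov mapping class. This class becomes trivial when the marked points are forgotten. There exist therefore a number $\lambda>1$, a torus $\mathcal S$, and an orientation-preserving homeomorphism $f$ of $\mathcal S$ that is homotopic to the identity, with the following properties.
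\begin{itemize}
\item The torus carries a flat metric with a finite set $Z$ of cone points, whose angles are multiples of $\pi$. Off $Z$, it has an atlas of isometric \emph{flat charts} with transition maps $\zeta\mapsto\pm\zeta+\text{const}$.
\item We have $f(Z)=Z$, and in flat charts $f(\xi,\eta)=\pm(\xi/\lambda,\lambda\eta)+\text{const}$.
\end{itemize}
Passing to a power and rescaling, we may assume that $f$ fixes $Z$ pointwise and that $\mathcal S$ has area $4\pi^2$.

At a cone point of angle $k\pi$, with polar coordinates $(r,\varphi)$, we add the chart $\sqrt{k/2}\,re^{2i\varphi/k}$. It is area preserving and homogeneous of degree one. This makes $\mathcal S$ a smooth torus with a smooth area form, which we identify with $\T^2$ by Moser's theorem \cite{Moser}. The flat metric is then equivalent to the standard one, and by homogeneity each flat chart $\zeta$ satisfies
\begin{equation}\label{14}
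|\nabla\zeta|\lesssim1,\qquad|\nabla^2\zeta|\lesssim\dist(\cdot,Z)^{-1}.
\end{equation}

\emph{Step 2. The map $f$ has finite cost.} It is smooth off $Z$. Near a point of $Z$ it is area preserving and homogeneous of degree one. In the polar coordinates of the new chart it therefore has the form
\[
(r,\varphi)\mapsto\left(r\,g'(\varphi)^{-1/2},g(\varphi)\right),
\]
where $g$ is the lift of a smooth orientation-preserving diffeomorphism of the circle. Replacing $g$ by $(1-t)\varphi+tg(\varphi)$ gives an area-preserving isotopy. Its stream function has the form $r^2h(t,\varphi)$ with $h$ smooth, and thus has bounded second derivatives.

Cutting off these stream functions, we obtain a map $f_1$ with $\cost_\infty(f_1)<\infty$ that is smooth off $Z$ and equals $f$ near $Z$. Now $f_1^{-1}\circ f$ is a smooth area-preserving diffeomorphism of $\T^2$ that is homotopic to the identity. Such a map is smoothly isotopic to the identity \cite{EE}, and the isotopy can be chosen area preserving \cite{Moser}. Hence $\cost_\infty(f)<\infty$.

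\emph{Step 3. Positioning.} Let $\psi$ be the inverse of a flat chart, defined near $0$. We claim that on a small closed square $R$ centered at $0$, it agrees with a smooth map $G$ of finite cost. Up to a translation, $\psi(0)=0$. Join the identity to $\nabla\psi(0)$ in $SL_2(\R)$, and then $\nabla\psi(0)$ to $\psi$ through the maps $\psi(t\,\cdot)/t$. Near $0$, this area-preserving isotopy has a stream function, and cutting it off yields $G$.

The maps $G_n=f^n\circ G$ satisfy $\cost_\infty(G_n)\lesssim n$ for $n\ge1$. On $R$ they are given, in flat charts of the image, by
\begin{equation}\label{15}
G_n(x,y)=\pm(\lambda^{-n}x,\lambda^ny)+\text{const}.
\end{equation}
Since $f^{-1}$ is $\lambda$-Lipschitz in the flat metric and fixes $Z$, we also have
\begin{equation}\label{16}
\dist(G_n(R),Z)\gtrsim\lambda^{-n}.
\end{equation}

\emph{Step 4. Conjugation.} The shear $\Sigma_K$ is the time-one map of $-K^{-1}\int_0^{Ky}V$. Because $\int_0^\pi V=0$, this function vanishes at the corners of $V(Ky)$. It is thus adapted to $\omega=1/K$ and $N=\frac\pi K\Z$, uniformly in $K$. By Lemma \ref{L4} and translation invariance, it suffices to estimate the cost of the time-one map $\phi$ of a stream function $H$ that is $C^{1,1}$ in space, compactly supported in the interior of $R$, and satisfies $|\partial_x^j\partial_y^kH|\lesssim K^{k-1}$ for $j+k\le2$.

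Choose $n\ge1$ with $\lambda^{2n}\sim K$. By \eqref{15}, the function $H\circ G_n^{-1}$ satisfies, in flat charts,
\[
|\partial_\xi^j\partial_\eta^k(H\circ G_n^{-1})|\lesssim\lambda^{n(j-k)}K^{k-1}\sim\lambda^{n(j+k-2)}.
\]
Its first derivatives are thus $O(\lambda^{-n})$ and its second derivatives are $O(1)$. By \eqref{14} and \eqref{16}, its second derivatives are $O(1)$ in the standard coordinates as well. This means that $\cost_\infty(G_n\circ\phi\circ G_n^{-1})\lesssim1$, and so
\[
\cost_\infty(\phi)\le2\cost_\infty(G_n)+C\lesssim\log K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $i=1,\dots,d$, let $U_i$ be the operator of transport by the shear $x\mapsto x+V(Kx_{i+1})e_i$, where $x_{d+1}=x_1$. By Lemma \ref{L5}, this shear has cost $O(\log K)$. Let $\Pi_i$ denote the average over $x_i$, and let $P_i$ be the projection onto the Fourier modes with $|k_{i+1}|<K/2$.

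The operator $U_i$ multiplies $e^{\mathrm ik\cdot x}$ by $e^{-\mathrm ik_iV(Kx_{i+1})}$. If $k_i\ne0$, this factor has mean zero, because the values of $V$ are uniformly distributed on $[-\pi,\pi]$. Its frequencies then lie in $K\Z\setminus\{0\}$. Consequently,
\[
U_i\Pi_i=\Pi_i,\qquad P_iU_i(1-\Pi_i)P_i=0.
\]
Since $\|(1-P_i)e^{\kappa\tau\Delta}\|\le e^{-\kappa\tau K^2/4}$, we obtain, in the operator norm of $L^2$,
\begin{equation}\label{17}
\|e^{\kappa\tau\Delta}U_ie^{\kappa\tau\Delta}-\Pi_ie^{2\kappa\tau\Delta}\|\le2e^{-\kappa\tau K^2/4}.
\end{equation}

Let $t_n=2^n$ and $K_n=\lceil\exp(c_1t_n^\alpha)\rceil$, and let $n_0\ge0$ be the first index with $c_1t_{n_0}^\alpha\ge1$. We set $u=0$ before time $t_{n_0}$. For $n\ge n_0$, we divide $[t_n,t_{n+1}]$ into $d$ intervals of length $2\tau=t_n/d$. On the $i$-th of them we use the velocity given by Lemma \ref{L3} for $U_i$, with $K=K_n$, $\kappa_0=1/K_n$ and $\varepsilon=e^{-K_n}$. For $t\in[t_n,t_{n+1}]$ we then have
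\[
\int_0^t\|\nabla u\|_{L^\infty}\,\dd s\le C\sum_{m=n_0}^n\log K_m\le Cc_1t_n^\alpha\le t^\alpha,
\]
provided that $c_1$ is small.

The product of the operators $\Pi_ie^{2\kappa\tau\Delta}$ annihilates mean-zero functions, and all operators involved are contractions. Thus \eqref{17} shows that, on mean-zero functions,
\begin{equation}\label{18}
\|S_{t_n,t_{n+1}}\|_{L^2\to L^2}\lesssim e^{-cK_n}\quad\text{if }1/K_n\le\kappa\le1.
\end{equation}
For these $\kappa$ and for $t\ge t_{n+2}$, we apply \eqref{10} before $t_n$ and after $t_{n+1}$, and find
\[
\|\thetak(t)\|_{L^\infty}\lesssim K_n^{d/2}e^{-cK_n}\|\theta_0\|_{L^1}\lesssim e^{-cK_n/2}\|\theta_0\|_{L^1}.
\]
Hence $\|\thetak(t)\|_{L^q}\lesssim e^{-c\kappa K_n/2}\|\theta_0\|_{L^q}$ for $t\ge t_{n+2}$. For $\kappa<1/K_n$ this last estimate is trivial. Choosing $n$ with $t_{n+2}\le t<t_{n+3}$ proves \eqref{8} for $t\ge t_{n_0+2}$. For smaller $t$ it holds after enlarging $C$.

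To deduce \eqref{9}, let $T=C_1\log^{1/\alpha}(\kappa^{-1}\log\Lambda)$ and $D=T^{-1}\log\Lambda$. For $t\le T$ we have $\Lambda e^{-Dt}\ge1$, so \eqref{2} holds. For $t\ge T$ and $C_1$ large, we have $T\ge1$ and $c\kappa e^{ct^\alpha}\ge\log C+t\log\Lambda$, so \eqref{2} follows from \eqref{8}.
\end{proof}

For finite $p$, linear maps of the torus can be approximated at bounded cost.

\begin{lemma}\label{L6}
Let $p<\infty$. The map $(x,y)\mapsto(x+y,y)$ is a limit in measure of diffeomorphisms of $\T^2$ with $\cost_p\lesssim1$.
\end{lemma}

\begin{proof}
We may assume that $p>2$. Let $W_\varepsilon$ be the mollification, at a small scale $\varepsilon$, of the periodic function that equals $y-\pi$ on $(0,2\pi)$. Up to a translation, the time-one maps of $-\int_0^yW_\varepsilon$ converge in measure to the given map. These stream functions are adapted, uniformly in $\varepsilon$, to $\omega=(\varepsilon^2+\sin^2(y/2))^{1/2}$ and $N=\emptyset$. We apply Lemma \ref{L4} with $\delta=1/4$. Factors supported in $\{\dist(y,2\pi\Z)\ge1/4\}$ have uniformly smooth stream functions and hence bounded cost. After a translation in $x$, each of the others is supported in $R=[-\frac12,\frac12]^2$.

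To treat these, we pinch a segment of the line $y=0$. For $0<\rho\le1$, define on $R'=(-1,1)^2$
\begin{gather*}
\omega_\rho(y)=\left(\rho^2+(1-\rho^2)y^2\right)^{1/2},\qquad g_\rho(y)=\int_0^y\omega_\rho^{-1/2},\\
\Gamma_\rho(x,y)=\left(x\,\omega_\rho(y)^{1/2},g_\rho(y)\right).
\end{gather*}
We have $\omega_\rho\le1$, $\omega_\rho\sim\rho+|y|$, $|\omega_\rho^{(k)}|\lesssim\omega_\rho^{1-k}$ and $|g_\rho|\le2$. Each $\Gamma_\rho$ is an area-preserving embedding of $R'$ into $\T^2$, and $\Gamma_1$ is the identity. Under $\Gamma_\rho$, the two coordinate derivatives of the image pull back to
\[
\omega_\rho^{-1/2}\partial_x\qquad\text{and}\qquad\omega_\rho^{1/2}\partial_y-\tfrac12x\,\omega_\rho^{-1/2}\omega_\rho'\,\partial_x.
\]
It follows that, pointwise,
\begin{equation}\label{19}
|\nabla^2(H\circ\Gamma_\rho^{-1})|\circ\Gamma_\rho\lesssim\max_{j+k\le2}\omega_\rho^{k-1}|\partial_x^j\partial_y^kH|.
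\end{equation}

With $\rho$ as time, the isotopy $\Gamma_\rho$ is generated by $H_\rho\circ\Gamma_\rho^{-1}$, where $H_\rho=x\,\omega_\rho^{1/2}\partial_\rho g_\rho$. From $\partial_y\partial_\rho g_\rho=-\frac12\rho(1-y^2)\omega_\rho^{-5/2}$ we get
\[
|\partial_y^k\partial_\rho g_\rho|\lesssim\rho^{-1/2}\omega_\rho^{-k}\quad\text{for }k\le2.
\]
Let $\chi\in C_c^\infty(R')$ equal one near $R$. For $H=\chi H_\rho$, the right-hand side of \eqref{19} is $O((\rho\omega_\rho)^{-1/2})$. Running the flow of $(\chi H_\rho)\circ\Gamma_\rho^{-1}$ from $\rho=1$ to $\rho=\varepsilon$, we obtain a diffeomorphism $\Gamma$ of $\T^2$ that equals $\Gamma_\varepsilon$ on $R$ and satisfies
\[
\cost_p(\Gamma)\lesssim\int_0^1\rho^{-1/2}\|\omega_\rho^{-1/2}\|_{L^p(R')}\,\dd\rho\lesssim\int_0^1\rho^{\frac1p-1}\,\dd\rho\lesssim1.
\]
On $R$ we have $\omega\sim\omega_\varepsilon$. By \eqref{13} and \eqref{19}, conjugation by $\Gamma$ turns each remaining factor into the time-one map of a uniformly Lipschitz field. So these factors have bounded cost, too.
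\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $A\in SL_d(\Z)$ without eigenvalues on the unit circle, for instance a block matrix built from the companion matrices of $z^2-3z+1$ and $z^3-z-1$. Let $U$ be the unitary operator with $Ue^{\mathrm ik\cdot x}=e^{\mathrm iAk\cdot x}$. As $SL_d(\Z)$ is generated by elementary matrices, Lemma \ref{L6} shows that $U$ satisfies the hypothesis of Lemma \ref{L3} with $M\lesssim1$.

The intervals $I_n=[n^{1/\alpha},(n+1)^{1/\alpha}]$, $n\ge0$, have length at least one. On $I_n$ we use the velocity from Lemma \ref{L3} with $\kappa_0=e^{-n}$ and $\varepsilon=\exp(-e^n)$. An interval $[s,t]$ meets at most $2+t^\alpha-s^\alpha$ of the $I_n$, which gives the bound on $\nabla u$.

Let $k\in\Z^d\setminus\{0\}$. The integer vector $A^{\lfloor n/2\rfloor}k$ is nonzero, so its stable or its unstable component has length at least $1/2$. It follows that
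\[
|k|+|A^{n+1}k|\gtrsim K_n:=e^{c_1n}
\]
for some $c_1\in(0,1]$. The composition of the operators $e^{\kappa\tau\Delta}Ue^{\kappa\tau\Delta}$ that belong to $I_n,\dots,I_{2n}$ maps $e^{\mathrm ik\cdot x}$ to a multiple of $e^{\mathrm iA^{n+1}k\cdot x}$. The modulus of this multiple is at most
\[
\exp\left(-\tfrac\kappa2\left(|k|^2+|A^{n+1}k|^2\right)\right)\le e^{-c\kappa K_n^2}.
\]
For $1/K_n\le\kappa\le1$, the solution operator over $I_n\cup\dots\cup I_{2n}$ therefore has norm at most
\[
e^{-cK_n}+(n+1)\exp(-e^n)\lesssim e^{-c'K_n}
\]
on mean-zero functions in $L^2$. This is the analogue of \eqref{18}. We conclude as in the proof of Theorem \ref{T2}, choosing $n$ with $2n+2\le t^\alpha<2n+4$.
\end{proof}

\end{document}
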